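\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\wtl}{\widetilde}
\newcommand{\low}{\mathfrak{L}}
\newcommand{\upp}{\mathfrak{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rn}[2]{[#1]_{#2}}
\newcommand{\tn}[2]{[\![#1]\!]_{#2}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\wt}{wt}

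\title{Sparse LU Factorizations of Eulerian Laplacians\\ without an Auxiliary Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Kelner, Kyng, Peebles, Peng, Rao, and Sidford [FOCS'18] showed that an $n\times n$ Eulerian Laplacian $L$ has an approximate LU factorization with $\Ot(n\eps^{-6})$ nonzero entries. They measure the error in an auxiliary norm, which may exceed the norm given by $U_L=(L+L^\top)/2$ by a factor polynomial in $n$. We remove the auxiliary norm. We construct triangular matrices $\low,\upp$ with $n(\eps^{-1}\log n)^{O(1)}$ nonzero entries such that
$\|U_L^{\dagger/2}(L-\low\upp)U_L^{\dagger/2}\|\le\eps$.
This is the guarantee that sparse Cholesky factorizations give for undirected graphs. If $L$ has $m$ nonzero entries, the running time is $\Ot(m)+n(\eps^{-1}\log n)^{O(1)}$, for arbitrary edge weights.

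We also reduce the size in the original formulation to $O(n\eps^{-2})$, which we show is optimal, with an auxiliary norm that is within a factor $(\eps^{-1}\log n)^{O(1)}$ of $U_L$. The main idea is to cancel the errors of sparsified elimination by storing them in the rows and columns of a small set of spare vertices.
\end{abstract}

\section{Introduction}

A square matrix $L$ is an \emph{Eulerian Laplacian} if its off-diagonal entries are nonpositive and its rows and columns all sum to zero. Its symmetric part $U_L=(L+L^\top)/2$ is then the Laplacian of an undirected graph. Solving general directed Laplacian systems, and computing stationary distributions and hitting times, reduce to solving systems in these matrices~\cite{CKPPSV16}.

Symmetric Laplacian systems can be solved in nearly-linear time~\cite{ST04}, and there is a simple structural explanation. Every undirected Laplacian is within a factor $1\pm\eps$, in the spectral order, of a product $\low\low^\top$ with $\low$ sparse and triangular~\cite{LPS15,KLPSS16,KS16}. The standard directed version of spectral approximation is due to Cohen et al.~\cite{CKPPRSV17}. A matrix $\wtl L$ with zero row and column sums is an \emph{$\eps$-approximation} of a connected Eulerian Laplacian $L$ if
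\begin{equation}\label{eq:approx}
\|U_L^{\dagger/2}(\wtl L-L)U_L^{\dagger/2}\|\le\eps .
\end{equation}

Cohen, Kelner, Kyng, Peebles, Peng, Rao, and Sidford~\cite[Theorem~1.1]{CKKPPRS18} obtained the first nearly-linear time Eulerian solver from a sparse LU factorization. In time $\Ot(m+n\eps^{-8})$ they compute triangular factors with $\Ot(n\eps^{-6})$ nonzero entries. Their guarantee for $\wtl L=\low\upp$ is weaker than~\eqref{eq:approx}. It says that for some positive semidefinite (PSD) matrix $\cF$ within a factor $n^{O(1)}$ of $U_L$,
\begin{equation}\label{eq:F}
\|\cF^{\dagger/2}(\wtl L-L)\cF^{\dagger/2}\|\le\eps
\qquad\text{and}\qquad
\wtl L^\top\cF^\dagger\wtl L\succeq\gamma\cF ,
\end{equation}
with $\gamma=\Omega(\log^{-2}n)$. The matrix $\cF$ is an average of symmetrized Schur complements. It appears because these can be polynomially larger than $U_L$, as can the errors made in sparsifying them.

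Peng and Song~\cite{PS22} simplified and accelerated the solver by block elimination, with an auxiliary norm of the same kind. Eulerian sparsifiers have also improved greatly~\cite{JSSTZ25}, and Peng, Sachdeva, Zhang, and Zhao~\cite{PSZZ26} recently showed that $O(n\eps^{-2})$ edges suffice. Better sparsifiers do not affect the growth of Schur complements, however. To our knowledge, no LU factorization of nearly-linear size satisfying~\eqref{eq:approx} was known to exist, even for constant $\eps$.

In this paper we show that such factorizations exist and can be found in nearly-linear time.

\subsection{Our Results}

Let $L$ be a connected $n\times n$ Eulerian Laplacian with $m$ nonzero entries, and let $\eps\in(0,1/2)$. As in~\cite{CKKPPRS18}, arithmetic is exact, and triangularity refers to an ordering of the vertices that the algorithm computes. The same ordering is used for the rows and columns of both factors.

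\begin{theorem}[Sparse LU without an auxiliary norm]\label{thm:main}
In time $\Ot(m)+n(\eps^{-1}\log n)^{O(1)}$ one can compute, with high probability, a lower triangular $\low$ and an upper triangular $\upp$, with $n(\eps^{-1}\log n)^{O(1)}$ nonzero entries, such that $\low\upp$ is an $\eps$-approximation of $L$.
\end{theorem}

Such a factorization approximates the solutions of systems in $L$ and all Schur complements of $L$, including those unrelated to the elimination order.

\begin{corollary}\label{cor:main}
Let $\eps\le1/4$ and let $\wtl L=\low\upp$ be as in Theorem~\ref{thm:main}. For $b\perp\one$, the vector $\wtl L^\dagger b$ can be computed in time $O(\nnz(\low)+\nnz(\upp))$, and
$\|\wtl L^\dagger b-L^\dagger b\|_{U_L}\le2\eps\|L^\dagger b\|_{U_L}$.
For every nonempty vertex set $C$, the Schur complement $\Sc(\wtl L,C)$ is a $2\eps$-approximation of $\Sc(L,C)$.
\end{corollary}

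Our second theorem keeps the formulation~\eqref{eq:F}. It improves the number of nonzero entries, the value of $\gamma$, and the distance from $\cF$ to $U_L$.

\begin{theorem}[Sparse LU of optimal size]\label{thm:size}
In time $\Ot(m)+n(\eps^{-1}\log n)^{O(1)}$ one can compute, with high probability, a lower triangular $\low$ and an upper triangular $\upp$ with $O(n\eps^{-2})$ nonzero entries such that the following holds. The product $\wtl L=\low\upp$ has zero row and column sums and satisfies~\eqref{eq:F} with $\gamma=1/4$, for a matrix $\cF$ with
\[
\tfrac12U_L\preceq\cF\preceq(\eps^{-1}\log n)^{O(1)}\,U_L .
\]
\end{theorem}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $L=I-\frac1n\one\one^\top$ and $\eps\le1/16$. Suppose that a product $\wtl L=\low\upp$ of triangular factors has zero row and column sums and satisfies~\eqref{eq:F} with $\gamma=1/4$, for some PSD matrix $\cF$ whose kernel is spanned by $\one$. Then $\nnz(\upp)=\Omega(n\min\{n,\eps^{-2}\})$.
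\end{proposition}

The ideal statement would combine the two theorems, giving $O(n\eps^{-2})$ nonzero entries under~\eqref{eq:approx}. We do not prove this. The exponents written $O(1)$ above are large absolute constants, so we do not improve on the powers of $1/\eps$ in~\cite{CKKPPRS18} for the running time or for the size in Theorem~\ref{thm:main}.

\subsection{Overview of Approach}

\paragraph{Growth of Schur Complements (Section~\ref{sec:schur}).}
We start from the scheme of~\cite{KLPSS16,CKKPPRS18}, which alternately sparsifies the graph and eliminates a constant fraction of its vertices. If $N$ vertices remain and they include a random set of size $\Omega(N)$, the symmetrized Schur complement is at most $\Ot(n/N)\,U_L$. The directed cycle shows that the factor $n/N$ is needed. Compensating for it by more accurate sparsification costs about $\min\{N^2,N(n/N)^2\}$ entries, which can be as large as $n^{4/3}$.

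\paragraph{Storing Errors in Spare Vertices (Section~\ref{sec:main}).}
We cancel the errors instead. Each one has the form $\Phi^\top X\Phi$, where $X$ is sparse and small, and $\Phi$ is a sparse matrix with few rows, which we call a \emph{frame}. Subtracting the error requires extra columns in the left factor and extra rows in the right factor. We make room for them in an independent set of \emph{spare} vertices, each eliminated before all of its neighbors.

An extra row is added to the genuine row of a spare vertex, and this creates cross terms. We show that these can be made small, provided that every extra row becomes small relative to $U_L$ after subtracting a small combination of \emph{earlier} rows. The same is required of columns.

\paragraph{Subtracting the Drift (Section~\ref{sec:elim}).}
An edge of a Schur complement stands for a walk, and the change of a vector $x$ along the walk is a sum of increments. The growth above is due to the conditional means of these increments. If the means are subtracted, the increments become orthogonal and there is no growth. The mean at an eliminated vertex is a multiple of its row of the Laplacian applied to $x$, so subtracting it is an operation of the permitted kind.

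\paragraph{Keeping the Coefficients Sparse (Sections~\ref{sec:main} and~\ref{sec:sparsify}).}
Composing these operations over all levels gives coefficients that we cannot afford to sample. We compose them over only $t=O(\log(\eps^{-1}\log n))$ levels, expressing each frame through the frame stored $t$ levels earlier. The frames are stored at geometrically decreasing scales, which makes the coefficients small. The scales decrease much more slowly than the number of vertices, which keeps the total size nearly linear.

\subsection{Paper Outline}

Section~\ref{sec:main} states the components of the algorithm and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Sections~\ref{sec:elim}, \ref{sec:schur}, and~\ref{sec:sparsify} treat elimination, Schur complements, and sparsification. Section~\ref{sec:size} proves Theorem~\ref{thm:size} and Proposition~\ref{prop:lower}. The appendices contain two sampling routines.

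\subsection{Preliminaries}

\paragraph{Conventions:}
The letter $n$ always denotes the dimension of the input, which we may assume exceeds an absolute constant. All objects that we construct have size $n^{O(1)}$. The notation $\Ot$ hides factors $\log^{O(1)}n$ only. High probability means probability at least $1-n^{-c}$ for any fixed $c$, and we take union bounds over such events without comment. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|x\|_U^2=x^\top Ux$, and $\chi_v$ for a standard basis vector. Matrices on a subset of the vertices are padded with zeros when necessary.

\paragraph{Graphs:}
Graphs are directed multigraphs with positive weights, and loops are discarded. For an edge $e=(u,v)$ with tail $u$ and head $v$, let $b_e=\chi_u-\chi_v$. The Laplacian is $S=\sum_{e=(u,v)}w_e\chi_ub_e^\top$. The incidence matrix $B$ has rows $\sqrt{w_e}\,b_e^\top$. A graph is Eulerian if each vertex $v$ has the same weighted in-degree and out-degree $d_v$, and then $B^\top B=2U_S$. We write $D_F$ for the diagonal matrix of the degrees in a vertex set $F$.

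\paragraph{Norms:}
Let $U$ be PSD with kernel spanned by $\one$. For $M$ with zero row sums, and $E$ with zero row and column sums, put
\[
\rn{M}{U}=\|MU^{\dagger/2}\|,\qquad \tn{E}{U}=\|U^{\dagger/2}EU^{\dagger/2}\| .
\]
Thus $\tn{M^\top XM'}{U}\le\rn{M}{U}\|X\|\rn{M'}{U}$. If $U'\preceq\ell U$, where $U'$, $M$, $E$ may live on a subset of the vertices, then $\rn{M}{U}\le\sqrt\ell\,\rn{M}{U'}$ and $\tn{E}{U}\le\ell\,\tn{E}{U'}$.

Let $h=\lceil\log^3n\rceil$. A quantity is \emph{negligible} if it is $2^{-\Omega(h)}$. We write $M\doteq M'$ if $M-M'$ has negligible norm relative to the symmetrized Laplacian under discussion. The norm is $\tn{\cdot}{U}$ in identities for Laplacians and their errors, and $\rn{\cdot}{U}$ in identities for incidence matrices and frames. A negligible error remains negligible after multiplication by $O(\log n)$ matrices of norm $n^{O(1)}$.

\paragraph{Schur Complements and Excursions:}
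For a partition $V=F\cup C$ with $C\neq\emptyset$, let $\Sc(S,C)=S_{CC}-S_{CF}S_{FF}^{-1}S_{FC}$. An \emph{excursion} is a walk $\omega=(v_0,e_1,v_1,\dots,e_l,v_l)$ of length $|\omega|=l\ge1$ with $v_0,v_l\in C$ and all other vertices in $F$. Its weight is
\[
\mu(\omega)=\frac{w_{e_1}\cdots w_{e_l}}{d_{v_1}\cdots d_{v_{l-1}}} .
\]
Expanding $S_{FF}^{-1}$ in a Neumann series shows that $\Sc(S,C)$ is the Laplacian of the graph with an edge $(v_0,v_l)$ of weight $\mu(\omega)$ for each excursion.

To \emph{extend} an edge $e$, run a random walk from its head and a reversed random walk from its tail, stopping each as soon as it is in $C$. If in-degrees equal out-degrees on $F$, a given excursion $\omega$ with $e$ in a given position is produced with probability $\mu(\omega)/w_e$. Write $\E_e$ for the expectation over this extension and $\#_e(\omega)$ for the number of times $\omega$ uses $e$. Then, for any $f\ge0$,
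\begin{equation}\label{eq:extend}
\sum_\omega\mu(\omega)\,\#_e(\omega)f(\omega)=w_e\,\E_e[f(\omega)] .
\end{equation}

\paragraph{Circuits:}
A \emph{circuit} is an acyclic network with real labels on its arcs. It represents the matrix $M$ whose $(i,j)$ entry is the sum, over paths from input $j$ to output $i$, of the product of the labels. Its size is its number of nodes and arcs. Replacing the labels by their absolute values gives a matrix $\overline M$, and the \emph{weight} of the circuit is $\wt(M)=\|\overline M\|\ge\|M\|$. An explicit matrix is a circuit of depth one. Sums, products, and block matrices of circuits are circuits, and weight is subadditive and submultiplicative. All our circuits have depth $\Ot(1)$.

\paragraph{Concentration:}
We use the matrix Bernstein inequality~\cite{Tro12} in the following form. Let $Z_i$ be independent random matrices of dimension $n^{O(1)}$ with $\|Z_i\|\le R$, and suppose that $\sum\E Z_iZ_i^\top$ and $\sum\E Z_i^\top Z_i$ have norm at most $v$. Then, with high probability,
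$\|\sum(Z_i-\E Z_i)\|=O(\sqrt{v\log n}+R\log n)$.

\section{Main Algorithm}\label{sec:main}

We first state five lemmas that are proved in later sections. The first two concern Schur complements.

\begin{lemma}[Stability]\label{lem:stable}
Let $S$ be a connected Eulerian Laplacian, and let $\wtl S$ be a $\delta$-approximation of $S$ with $\delta\le1/4$. Then every proper principal submatrix of $\wtl S$ is invertible, and $\Sc(\wtl S,C)$ is a $2\delta$-approximation of $\Sc(S,C)$ for every nonempty $C$.
\end{lemma}

\begin{lemma}[Growth]\label{lem:growth}
Let $S$ be a connected Eulerian Laplacian on $N\le n$ vertices, and let $T$ be a uniformly random set of $s\ge1$ vertices. With high probability, every $C\supseteq T$ satisfies $U_{\Sc(S,C)}\preceq O((N/s)\log n)\,U_S$.
\end{lemma}

The next two lemmas hold for an absolute constant $\lambda\ge4$ and some $\kappa=\log^{O(1)}n$. They remain true when $\kappa$ is increased, and we take $\kappa$ larger than the absolute constants and $O(\log n)$ factors that occur below. In both, $G$ is a connected Eulerian graph on a set $V$ of $N\le n$ vertices, with $m$ edges, Laplacian $S$, and incidence matrix $B$, and $1/n\le\delta\le1/\kappa$.

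\begin{lemma}[Sparsification]\label{lem:sparsify}
Let $\cM$ be a family of $O(\log n)$ circuits, each with rows indexed by the edges of $G$, at most $q$ columns, and weight at most $\tau$. In time $\Ot(m+\mathrm{size}(\cM))$ one can compute, with high probability, an Eulerian graph $\wtl G$ on $V$ with at most $\kappa(N\delta^{-2}+q\tau^2)$ edges, with Laplacian $\wtl S$ and incidence matrix $\wtl B$, together with the following.
\begin{enumerate}
\item A matrix $\Phi$, the \emph{frame}, with at most $\kappa N$ rows and nonzero entries, $\Phi\one=0$, and $\rn{\Phi}{U_S}\le\kappa$.
\item An explicit matrix $X$ with $\|X\|\le4\delta$ and $\wtl S-S\doteq\Phi^\top X\Phi$.
\item An explicit matrix $\Psi$ with at most $\kappa$ nonzero entries per row and a circuit $Z$, both of weight at most $\kappa$, such that $\wtl B\doteq\Psi\Phi$ and $\Phi\doteq ZB$.
\item A circuit $\Sigma$ of norm $n^{O(1)}$ with $\wtl B\doteq\Sigma B$, such that every $M\in\cM$ satisfies
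\[
\|\Sigma M\|\le\Big(1+\frac1{\log n}\Big)\max\{1,\|M\|\},\qquad
\wt(\Sigma M)\le\Big(1+\frac1{\log n}\Big)\max\{1,\wt(M)\}.
\]
\end{enumerate}
Each of $X,\Psi,Z,\Sigma$ has size $\Ot(m)$.
\end{lemma}

Given an ordered set $F\subset V$, regard the other vertices as coming after $F$. Call $r\in\R^{F\times V}$ a \emph{triangular block} if each row $v$ sums to zero and is supported on $v$ and later vertices.

\begin{lemma}[Elimination]\label{lem:elim}
Let $P\subset V$ have $|P|\le N/4$. In time $N\big(\frac{m\log n}{N\delta}\big)^{\lambda}$ one can compute, with high probability, an ordered set $F\subseteq V\setminus P$ of size $\lceil N/400\rceil$, triangular blocks $r$ and $c^\top$ with $\rn{r}{U_S},\rn{c^\top}{U_S}\le\lambda$, and an Eulerian graph $G'$ on $V\setminus F$, with Laplacian $S'$ and incidence matrix $B'$, together with the following.
\begin{enumerate}
\item An explicit matrix $X$ with $\|X\|\le\delta$ and $cr+S'-S\doteq B^\top XB$.
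\item Circuits $Y,\Gamma,\Theta,\Gamma',\Theta'$ of weight at most $\lambda$, with $\|\Gamma\|,\|\Gamma'\|\le1+1/\log n$, such that
\[
B'\doteq YB,\qquad B'\doteq\Gamma B+\Theta r,\qquad B'\doteq\Gamma'B+\Theta'c^\top .
\]
\end{enumerate}
Moreover, for $\eta\in(0,1)$, with a further factor $(\eta^{-1}\log n)^{O(1)}$ in the time, one can compute triangular blocks $\wtl r,\wtl c^\top$ with $O(N\eta^{-2})$ nonzero entries and $\rn{\wtl r-r}{U_S},\rn{\wtl c^\top-c^\top}{U_S}\le\eta$.
\end{lemma}

\begin{lemma}[Circuit sampling]\label{lem:circuit}
Let $M$ be a $p\times q$ circuit of weight at most $\tau$, and let $0<\sigma\le\tau$. In time $\Ot(\mathrm{size}(M)+(p+q)\tau^2\sigma^{-2})$ one can compute a matrix $\wtl M$ with $\Ot((p+q)\tau^2\sigma^{-2})$ nonzero entries such that $\|\wtl M-M\|\le\sigma$ with high probability.
\end{lemma}

\paragraph{Spare Vertices.}
The next lemma allows a factorization of a Schur complement to use the rows and columns of the vertices that were eliminated to form it.

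\begin{lemma}\label{lem:spare}
Let $L$ be a connected Eulerian Laplacian on an ordered set $V$, and let $U=U_L$. Let $A$ be an independent set in which each vertex precedes all of its neighbors. Let $J\in\R^{A\times V}$ consist of the rows of the identity indexed by $A$, and put
\[
S_0=\Sc(L,V\setminus A),\qquad c_A=L_{VA}D_A^{-1/2},\qquad r_A=D_A^{-1/2}L_{AV}.
\]
Let $\cR,\cC^\top\in\R^{V\times V}$ be upper triangular with zero row sums. Let $\alpha,\beta\in\R^{A\times V}$ have each row $v$ supported on vertices before $v$. Suppose that
\begin{equation}\label{eq:five}
\tn{\cC\cR-S_0}{U},\quad \rn{(J-\beta)\cR}{U},\quad \rn{(J-\alpha)\cC^\top}{U},\quad \|\alpha\|,\quad \|\beta\|
\end{equation}
are all at most $\eta\le1$. Then
\[
\low=\cC+c_A(J-\beta),\qquad \upp=\cR+(J-\alpha)^\top r_A
\]
are lower and upper triangular, and $\low\upp$ is a $10\eta$-approximation of $L$.
\end{lemma}

\begin{proof}
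Column $u$ of $c_A(J-\beta)$ combines columns $v\ge u$ of $c_A$, and column $v$ of $c_A$ is supported on $v$ and its neighbors. So $\low$ is lower triangular, and its columns sum to zero. The same holds for $\upp^\top$. Since $A$ is independent, $L=c_Ar_A+S_0$. Hence
\[
\low\upp-L=(\cC\cR-S_0)+c_A(J-\beta)\cR+\cC(J-\alpha)^\top r_A
+c_A\big((J-\beta)(J-\alpha)^\top-I\big)r_A .
\]
By Cauchy--Schwarz, $(Lx)_v^2/d_v$ is at most the sum of $w_e(b_e^\top x)^2$ over the edges leaving $v$. So $\rn{r_A}{U}\le\sqrt2$, and likewise $\rn{c_A^\top}{U}\le\sqrt2$. As $JJ^\top=I$, the four terms have norms at most $\eta$, $\sqrt2\eta$, $\sqrt2\eta$, and $6\eta$.
\end{proof}

The same bounds on $c_A$ and $r_A$ give $U_{S_0}\preceq3U$.

\paragraph{The Elimination Chain.}
Let $G_0$ be a connected Eulerian graph on a set $V_0$ of $n_0\in[n/2,n]$ vertices. Put $\rho=399/400$ and $n_{k+1}=n_k-\lceil n_k/400\rceil$. Let $K=O(\log n)$ be the least integer with $\rho^Kn\le n^{1/3}$. Since $n_k\ge\rho^kn_0-400$, we have
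\[
\rho^kn/3\le n_k\le\rho^kn\qquad(0\le k\le K).
\]
Fix accuracies $\delta_k\ge1/n$ with $\sum_k\kappa^4\delta_k\le1/30$. Fix \emph{protected sets} $V_0\supseteq P_0\supseteq P_1\supseteq\cdots$ with $|P_k|\le n_k/4$, where $P_k$ contains the first $\lfloor n_k/8\rfloor$ vertices of one uniformly random permutation of $V_0$.

At level $k=0,\dots,K-1$, apply Lemma~\ref{lem:sparsify} to $G_k$, with accuracy $\delta_k$ and some family $\cM_k$, to obtain $\wtl G_k$. Then apply Lemma~\ref{lem:elim} to $\wtl G_k$, with $\delta_k$ and $P_k$, to obtain $G_{k+1}$ on $V_{k+1}=V_k\setminus F_k$. By induction, $P_k\subseteq V_{k+1}$. Objects at level $k$ carry the subscript $k$. With $E_k=c_kr_k+S_{k+1}-S_k$,
\begin{equation}\label{eq:telescope}
S_0=\sum_{k<K}(c_kr_k-E_k)+S_K .
\end{equation}

\begin{lemma}\label{lem:chain}
With high probability, all graphs of the chain are connected, and for every $k<K$ there is an explicit matrix $X_k$ such that
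\[
E_k\doteq\Phi_k^\top X_k\Phi_k,\qquad \|X_k\|\le2\kappa^2\delta_k,\qquad
\tn{E_k}{U_{S_k}}\le3\kappa^4\delta_k,\qquad U_{\wtl S_k}\preceq2U_{S_k}.
\]
Moreover, $U_{S_k}\preceq2U_{\Sc(S_0,V_k)}\preceq O(\rho^{-k}\log n)\,U_{S_0}$ for every $k\le K$.
\end{lemma}

\begin{proof}
Suppose that $G_k$ is connected. Then $\wtl S_k$ is a $5\kappa^2\delta_k$-approximation of $S_k$, so $\wtl G_k$ is connected and $U_{\wtl S_k}\preceq2U_{S_k}$. Let $X^{\rm sp}$ and $X^{\rm el}$ be the matrices $X$ of Lemmas~\ref{lem:sparsify} and~\ref{lem:elim}. Then $X_k=X^{\rm sp}+\Psi_k^\top X^{\rm el}\Psi_k$ has the stated properties.

By Lemma~\ref{lem:stable}, the $F_k\times F_k$ block of $S_k+E_k=c_kr_k+S_{k+1}$ is invertible. It is the product of the corresponding blocks of $c_k$ and $r_k$, so $\Sc(S_k+E_k,V_{k+1})=S_{k+1}$. Therefore $\Sc(S_{k+1},C)$ is a $6\kappa^4\delta_k$-approximation of $\Sc(S_k,C)$ for each nonempty $C\subseteq V_{k+1}$. In particular $G_{k+1}$ is connected. Applying this at all levels $j<k$ with $C=V_k$ gives
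\[
U_{S_k}\preceq\prod_{j<k}(1+6\kappa^4\delta_j)\,U_{\Sc(S_0,V_k)}\preceq2U_{\Sc(S_0,V_k)} .
\]
The last claim follows from Lemma~\ref{lem:growth}, since $V_k\supseteq P_{k-1}$.
\end{proof}

\paragraph{The Algorithm.}
We now specify the spare vertices, the families $\cM_k$, and the matrices to be used in Lemma~\ref{lem:spare}. From here on, $\poly$ stands for $(\eps^{-1}\log n)^{O(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n$ is at most a fixed power of $\eps^{-1}\log n$, exact Gaussian elimination suffices. We choose that power last, and so may assume that the $\poly$ factors below are at most $\sqrt n$.

\medskip\noindent\emph{Step 1: Parameters and spare vertices.}
Apply Lemma~\ref{lem:sparsify} to the input with $\cM=\emptyset$ and $\delta=\eps/(10\kappa^2)$. In time $\Ot(m)$ this gives an Eulerian $\eps/2$-approximation $L'$ with at most $\bar dn/4$ edges, where $\bar d=\poly$. Put $U=U_{L'}$. It suffices to find an $\eps/5$-approximation of $L'$.

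Let $a=1/(9\lambda)$. Let $g$ be the least integer with $\rho^{-g}\ge40000\,\bar d\kappa$, and let $t$ be the least integer greater than $g$ with $\rho^{at}\kappa^5\lambda^g\le\eps$. Set
\[
\tau=\kappa^2(4\lambda)^t,\qquad
\gamma_0=\frac{\eps\rho^{2t}}{\kappa^5\tau},\qquad
\gamma_k=\gamma_0\rho^{ak},\qquad
\delta_k=\gamma_k^3 .
\]
Both $g$ and $t$ are $O(\log(\eps^{-1}\log n))$, so $\tau$ and $1/\gamma_0$ are $\poly$. The $\delta_k$ meet the requirements of the chain.

At least half of the vertices of $L'$ have at most $\bar d$ neighbors. Among them, greedily find an independent set of size at least $n/(4\bar d)$. From it choose disjoint sets $A_k^{\rm c}$ and $A_k^{\rm r}$, each of size $\lceil\kappa\rho^kn\rceil$, for $g\le k<K$. Write $A_k=A_k^{\rm c}\cup A_k^{\rm r}$ and $A=\bigcup_kA_k$. There are enough vertices for this, because for every $j\ge0$,
\begin{equation}\label{eq:count}
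\sum_{k\ge j+g}|A_k|\le1600\,\kappa\rho^{j+g}n\le\frac{\rho^jn}{25\bar d}.
\end{equation}

Compute $S_0=\Sc(L',V\setminus A)$ exactly, and run the chain from its graph. Let $P_j$ consist of the required random vertices and the neighbors in $L'$ of $\bigcup_{k>j+g}A_k$. By~\eqref{eq:count} there are at most $n_j/8$ such neighbors, so $|P_j|\le n_j/4$. Consequently all neighbors of $A_k$ lie in $V_{k-g}$. Order the vertices as
\[
A_g^{\rm c},\ A_g^{\rm r},\ F_0,\quad A_{g+1}^{\rm c},\ A_{g+1}^{\rm r},\ F_1,\quad\dots,\quad F_{K-1},\quad V_K,
\]
so that $A_k$ comes immediately before $F_{k-g}$. Each spare vertex then precedes its neighbors.

Write $r_{[i,j)}$ for the stack of $r_i,\dots,r_{j-1}$, and define $c^\top_{[i,j)}$ similarly. Lemma~\ref{lem:chain} and $U_{S_0}\preceq3U$ give, for $i\le j\le k<K$,
\begin{equation}\label{eq:blow}
U_{S_k}\preceq\kappa\rho^{-k}U,\qquad
\rn{\Phi_j}{U},\ \rn{r_{[i,j)}}{U},\ \rn{c^\top_{[i,j)}}{U}\le\kappa^2\rho^{-k/2}.
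\end{equation}
In particular, an error that is negligible at some level is negligible relative to $U$.

\medskip\noindent\emph{Step 2: Expressing a frame through an earlier frame.}
Fix $k$ with $g+t\le k<K$, and put $i=k-t$. While the chain runs, we build circuits $M_k,W_k$ with
\begin{equation}\label{eq:relay}
\Phi_k\doteq M_k\Phi_i+W_k\,r_{[i,k-g)},\qquad
\|M_k\|\le\kappa^3\lambda^g,\qquad \wt(M_k),\wt(W_k)\le\tau .
\end{equation}
For $j=i,\dots,k-1$ we maintain circuits with
\[
\wtl B_j\doteq M\Phi_i+W\,r_{[i,\min\{j,k-g\})},
\]
starting from $M=\Psi_i$ and an empty $W$. After the elimination at level $j$, replace $(M,W)$ by
\[
\big(\Gamma_jM,\ (\Gamma_jW\ \ \Theta_j)\big)\quad\text{if }j<k-g,
\qquad\qquad
(Y_jM,\ Y_jW)\quad\text{if }j\ge k-g .
\]
By Lemma~\ref{lem:elim}, the new pair expresses $B_{j+1}$. If $j+1<k$, put both circuits in $\cM_{j+1}$, and multiply them on the left by $\Sigma_{j+1}$ once it is computed. If $j+1=k$, multiply them by $Z_k$ to obtain $M_k,W_k$.

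Each level multiplies $\max\{1,\wt(M),\wt(W)\}$ by at most $4\lambda$, and $\Psi_i$ and $Z_k$ contribute $\kappa^2$. This proves the weight bound. Only $g$ of the levels use $Y_j$, and $t\le K$, so
$\|M_k\|\le\kappa^2\lambda^g(1+1/\log n)^{2K}\le\kappa^3\lambda^g$.
The errors stay negligible, since each passes through $O(\log n)$ factors of norm $n^{O(1)}$. This proves~\eqref{eq:relay}. Using $\Gamma_j'$ and $\Theta_j'$, we also build $M_k',W_k'$ satisfying~\eqref{eq:relay} with $c^\top$ in place of $r$.

Apply Lemma~\ref{lem:circuit} to these four circuits with $\sigma=\rho^{k/2}$, and call the results $\wtl M_k,\wtl W_k,\wtl M_k',\wtl W_k'$. By~\eqref{eq:blow} and~\eqref{eq:relay},
\begin{equation}\label{eq:residual}
\rn{\Phi_k-\wtl M_k\Phi_i-\wtl W_k\,r_{[i,k-g)}}{U}\le3\kappa^2,
\end{equation}
and the same holds for the primed matrices with $c^\top$.

\medskip\noindent\emph{Step 3: The factors.}
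For $k\ge g$, pad $\Phi_k$ with zero rows so that it has $|A_k^{\rm r}|$ rows, and pad the matrices that multiply it to match. Let $S_K=c_Kr_K$ be an exact LU factorization, with $c_K^\top\one=r_K\one=0$. Define $\cC$ and $\cR$ by the following table.
\[
\begin{array}{c|cccc}
\text{indices} & F_k & A_k^{\rm c} & A_k^{\rm r} & V_K\\ \hline
\text{columns of }\cC & c_k & \gamma_k\Phi_k^\top & -\gamma_k^{-1}\Phi_k^\top X_k & c_K\\
\text{rows of }\cR & r_k & 0 & \gamma_k\Phi_k & r_K
\end{array}
\]
The rows of $\Phi_k$ are supported on $V_k$, which comes after $A_k$. So $\cR$ and $\cC^\top$ are upper triangular with zero row sums. We bound each quantity in~\eqref{eq:five} by splitting it into at most $2K$ terms or block rows, each of norm at most $\eps/\kappa$.

The indices $A_k^{\rm r}$ contribute $-\Phi_k^\top X_k\Phi_k\doteq-E_k$ to $\cC\cR$. So~\eqref{eq:telescope} gives
\[
\cC\cR-S_0\doteq\sum_{k<\min\{g,K\}}E_k ,
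\]
and each term satisfies $\tn{E_k}{U}\le3\kappa^5\rho^{-g}\delta_k\le\eps/\kappa$.

For $k\ge g+t$, let block row $A_k^{\rm r}$ of $\beta$ have $\rho^{at}\wtl M_k$ in the columns $A_{k-t}^{\rm r}$, and $\gamma_k\wtl W_k$ in the columns $F_{k-t},\dots,F_{k-g-1}$. All of these columns precede $A_k$. Let the rest of $\beta$ be zero. This block row has norm at most
\[
\rho^{at}(\kappa^3\lambda^g+1)+\gamma_0(\tau+1)\le\eps/\kappa .
\]
Since $\rho^{at}\gamma_{k-t}=\gamma_k$, block row $A_k^{\rm r}$ of $(J-\beta)\cR$ is $\gamma_k$ times the matrix in~\eqref{eq:residual}. Its norm $\rn{\cdot}{U}$ is at most $3\kappa^2\gamma_0\le\eps/\kappa$. For $g\le k<g+t$, this block row is $\gamma_k\Phi_k$, whose norm is at most $\gamma_0\kappa^2\rho^{-t}\le\eps/\kappa$ by~\eqref{eq:blow}. The block rows $A_k^{\rm c}$ of $(J-\beta)\cR$ vanish.

Define the block rows $A_k^{\rm c}$ of $\alpha$ in the same way, from $\wtl M_k'$, $\wtl W_k'$, and the columns $A_{k-t}^{\rm c}$. The same bounds hold for them and for the corresponding rows of $(J-\alpha)\cC^\top$. Finally, let block row $A_k^{\rm r}$ of $\alpha$ have $-\gamma_k^{-2}X_k^\top$ in the columns $A_k^{\rm c}$. Its norm is at most $2\kappa^2\gamma_k\le\eps/\kappa$, and the corresponding rows of $(J-\alpha)\cC^\top$ vanish.

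As $\kappa\ge100K$, Lemma~\ref{lem:spare} applies to $L'$ with $\eta=\eps/50$. It gives the required $\eps/5$-approximation.

\medskip\noindent\emph{Step 4: Size and running time.}
The family $\cM_j$ has at most $4K$ circuits, each with weight at most $\tau$ and at most $\kappa\rho^{j-t}n$ columns. So $\wtl G_j$ has at most $n_j\rho^{-6aj}\poly$ edges. The elimination at level $j$ therefore takes time
\[
n_j\big(\rho^{-9aj}\poly\big)^\lambda=n_j\rho^{-j}\poly\le n\cdot\poly .
\]
This also bounds the size of $G_{j+1}$, and $G_0$ has $n\cdot\poly$ edges. Hence every frame and circuit has size $n\cdot\poly$. So does $X_j$, because $\Psi_j$ has at most $\kappa$ entries per row. The circuits in~\eqref{eq:relay} have $\rho^kn\cdot\poly$ rows and columns and are sampled with $\sigma^2=\rho^k$, so each sample has $n\cdot\poly$ entries. Factoring $S_K$ takes time $O(n)$ after merging parallel edges. Multiplication by $c_A$ or $r_A$ increases the number of entries by a factor of at most $\bar d+1$. There are $O(\log n)$ levels, so the stated bounds follow.
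\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The claim about Schur complements is Lemma~\ref{lem:stable}. By that lemma, the leading $(n-1)\times(n-1)$ block of $\wtl L$ is invertible. It is the product of the leading blocks of $\low$ and $\upp$. Solving this system by substitution, appending a zero, and subtracting the mean gives $\wtl L^\dagger b$. Let $x=L^\dagger b$ and $z=\wtl L^\dagger b-x$. Then $\wtl Lz=(L-\wtl L)x$, so
$(1-\eps)\|z\|_{U_L}^2\le z^\top\wtl Lz\le\eps\|z\|_{U_L}\|x\|_{U_L}$.
\end{proof}

\section{Vertex Elimination by Sampling Excursions}\label{sec:elim}

In this section we prove Lemma~\ref{lem:elim}. The sampling distribution is the one used for undirected Schur complements in~\cite{DGGP19,SZ23}. We use it to produce the triangular blocks and the circuits as well.

Write $U=U_S$. Choose $F$ by Lemma~\ref{lem:block} in Appendix~\ref{app:block}, order it arbitrarily, and let $C=V\setminus F$.

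\subsection{Concentration}

For a walk $\omega$ with edges $e_1,\dots,e_l$, let $J_\omega$ be the $l\times m$ matrix whose $i$th row is $w_{e_i}^{-1/2}\chi_{e_i}^\top$. The $i$th row of $J_\omega B$ is then $b_{e_i}^\top$. A \emph{pattern} $M$ assigns to each walk an entrywise nonnegative $l\times l$ matrix $M_\omega$ of norm at most $l^2$. For nonnegative weights $\nu$ on walks, put
\[
\cK_M(\nu)=\sum_\omega\nu(\omega)J_\omega^\top M_\omega J_\omega .
\]
This matrix is entrywise nonnegative, so its weight equals its norm. For the identity pattern it is diagonal, with entries $w_e^{-1}\sum_\omega\nu(\omega)\#_e(\omega)$. In particular $\cK_I(\mu)=I$ by~\eqref{eq:extend}. From $|x^\top J_\omega^\top M_\omega J_\omega y|\le|\omega|^2\|J_\omega x\|\|J_\omega y\|$ and Cauchy--Schwarz we get
\begin{equation}\label{eq:congestion}
\|\cK_M(\nu)\|\le\max_e\frac1{w_e}\sum_\omega\nu(\omega)\,\#_e(\omega)\,|\omega|^2 .
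\end{equation}

Call positive edge weights \emph{admissible} if each vertex of $F$ has equal in-degree and out-degree, with at most $4/5$ of each on edges inside $F$. The weights of $G$ are admissible. Given admissible weights $w$, extend each edge $s$ times independently, abandoning any excursion longer than $h$. Give each resulting excursion the weight $\big(s\sum_i1/w_{e_i}\big)^{-1}$, and call this weighted sample $\wtl\mu$.

\begin{lemma}\label{lem:walks}
Let $w$ be admissible and $\xi\in[n^{-2},1]$. For a suitable $s=\Ot(\xi^{-2})$, each fixed pattern $M$ satisfies $\|\cK_M(\mu)\|=O(1)$ and, with high probability, $\|\cK_M(\wtl\mu)-\cK_M(\mu)\|\le\xi$.
\end{lemma}

\begin{proof}
The length of an extension has an exponential tail. So~\eqref{eq:extend} and~\eqref{eq:congestion} give $\|\cK_M(\mu)\|=O(1)$, and show that excursions longer than $h$ contribute negligibly. Any other excursion is drawn $s\mu(\omega)\sum_i1/w_{e_i}$ times in expectation, so $\E\wtl\mu(\omega)=\mu(\omega)$.

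A draw of weight $y$ contributes $Z=yJ_\omega^\top M_\omega J_\omega$. Since $\|J_\omega\|^2\le\sum_i1/w_{e_i}$, we have $y\|J_\omega\|^2\le1/s$. Hence $\|Z\|\le h^2/s$, and both $ZZ^\top$ and $Z^\top Z$ are at most $(h^4/s)\,yJ_\omega^\top J_\omega$. The expectations of the latter matrices sum to at most $(h^4/s)I$. Matrix Bernstein completes the proof.
\end{proof}

\subsection{The New Graph}

The sample $\wtl\mu$ need not give an Eulerian graph, so we complete it to a decomposition of $G$. Let $\xi$ be a small constant times $\delta/h^2$, and draw $\wtl\mu$ for the weights $w$ of $G$.

Subtract from $w$ the weight that the excursions of $(1-2\xi)\wtl\mu$ place on each edge. By Lemma~\ref{lem:walks} for the identity pattern, the remaining weight of $e$ lies in $[\xi w_e,3\xi w_e]$. Then, $h$ times, draw a sample for the remaining weights and subtract half of it. Each round multiplies each weight by a factor in $[(1-\xi)/2,(1+\xi)/2]$. So the ratios of remaining to original weights stay within a factor $4$ of one another. Originally at most half of each degree in $F$ is on edges inside $F$, and subtracting excursions preserves balance on $F$. The weights therefore stay admissible.

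Let $\nu$ be the sum of all subtracted samples. We use the original weights in $J_\omega$ and $\mu$ from now on. The last $h$ rounds place weight at most $3\xi w_e$ on $e$, so~\eqref{eq:congestion} and Lemma~\ref{lem:walks} give, for each fixed pattern,
\begin{equation}\label{eq:nu}
\cK_I(\nu)\preceq I,\qquad \|\cK_M(\nu)-\cK_M(\mu)\|=O(\xi h^2).
\end{equation}
The weight left on each edge is a negligible fraction of $w_e$. Decompose this leftover flow into at most $m$ simple cycles and simple paths, with the paths running between its unbalanced vertices, which lie in $C$. Dynamic trees~\cite{ST83} give the endpoints and weights of the paths in time $\Ot(m)$.

Let $G'$ have an edge from the start to the end of each excursion of $\nu$ and each leftover path, with the corresponding weight. Each vertex of $C$ has the same net out-degree in $G'$ as in $G$, so $G'$ is Eulerian.

Every walk satisfies $\chi_{v_{j-1}}=\chi_{v_0}-\sum_{i<j}b_{e_i}$, and hence
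\[
\sum_j\chi_{v_{j-1}}b_{e_j}^\top=\chi_{v_0}(\chi_{v_0}-\chi_{v_l})^\top-\sum_{i<j}b_{e_i}b_{e_j}^\top .
\]
Let $T$ and $T^*$ be $\cK_M(\nu)$ and $\cK_M(\mu)$ for the pattern with $M_\omega(i,j)=1$ for $i<j$ and zeros elsewhere. Sum the identity over the decomposition of $G$. By~\eqref{eq:congestion}, the last sum is negligible for the leftover paths and cycles, which have length at most $n$. We obtain
\begin{equation}\label{eq:T}
S'-S\doteq B^\top TB .
\end{equation}

Let $Y$ have the row $\sqrt{\nu(\omega)}\,\one^\top J_\omega$ for each edge of $G'$ that comes from an excursion $\omega$, and a zero row for each edge that comes from a leftover path. The latter rows of $B'$ are negligible, again by~\eqref{eq:congestion}. Thus
\begin{equation}\label{eq:Y}
B'\doteq YB,\qquad Y^\top Y\preceq I+T+T^\top,\qquad \wt(Y)=\|Y\|=O(1).
\end{equation}

\subsection{The Triangular Blocks}

Define matrices $I_+$ and $I_-$ with rows indexed by edges and columns by $F$. The entry $I_+(e,v)$ is $\sqrt{w_e/d_v}$ if $v$ is the tail of $e$, and zero otherwise. Define $I_-$ in the same way with heads. Both have orthonormal columns, and
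\begin{equation}\label{eq:Ipm}
I_+^\top B=D_F^{-1/2}S_{FV},\qquad
I_-^\top B=-D_F^{-1/2}(S_{VF})^\top,\qquad
T^*=I_-D_F^{1/2}S_{FF}^{-1}D_F^{1/2}I_+^\top .
\end{equation}
For the last identity, a walk from $u\in F$ visits $v\in F$ an expected $(S_{FF}^{-1})_{uv}d_v$ times before reaching $C$. So if $e$ has head $u$ and $f$ has tail $v$, then $T^*(e,f)=\sqrt{w_ew_f}\,(S_{FF}^{-1})_{uv}$.

Consider a position $p\in\{1,\dots,l-1\}$ of an excursion. Its \emph{forward segment} runs from $v_p$ to the first subsequent vertex that is greater than $v_p$. Its \emph{backward segment} runs to $v_p$ from the last previous vertex that is greater than or equal to $v_p$. Both exist because $C$ comes after $F$. Define a pattern $R$ whose row $p+1$ indicates the edges of the forward segment of $p$, and a pattern $R'$ whose row $p$ indicates the edges of the backward segment of $p$. The remaining row of each is zero. Put
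\[
Y_r=I_+^\top\cK_R(\wtl\mu),\qquad Y_c=I_-^\top\cK_{R'}(\wtl\mu),\qquad r=Y_rB,\qquad c^\top=-Y_cB .
\]
The vectors $b_e$ telescope along a segment. So row $v$ of $r$ has one term $d_v^{-1/2}\wtl\mu(\omega)(\chi_v-\chi_u)^\top$ for each visit of a sampled excursion to $v$, where $u>v$ is the other end of the forward segment. The same holds for $c^\top$, with backward segments and $u\ge v$. Thus $r$ and $c^\top$ are triangular blocks. The matrices $Y_r,Y_c$ are nonnegative with norm $O(1)$, so $\rn{r}{U},\rn{c^\top}{U}=O(1)$.

\begin{lemma}\label{lem:markov}
Let $Y_r^*,Y_c^*$ be defined like $Y_r,Y_c$, with $\mu$ in place of $\wtl\mu$. Then $T^*=(Y_c^*)^\top Y_r^*$.
\end{lemma}

\begin{proof}
For indices $i<j$ of an excursion, there is exactly one position $p$ whose backward segment contains the $i$th edge and whose forward segment contains the $j$th. It is the first position at which $\max\{v_i,\dots,v_{j-1}\}$ is attained.

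Under $\mu$, the excursions with a marked visit to $v\in F$ have total weight $d_v$. After normalizing, the parts before and after the mark are independent reversed and forward random walks from $v$. Let $x_v(e)$ and $y_v(e)$ be the expected numbers of uses of $e$ in the backward and forward segments. Then
\[
T^*(e,f)=\frac1{\sqrt{w_ew_f}}\sum_{v\in F}d_v\,x_v(e)\,y_v(f),
\]
while $Y_c^*(v,e)=\sqrt{d_v/w_e}\,x_v(e)$ and $Y_r^*(v,f)=\sqrt{d_v/w_f}\,y_v(f)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:elim}}

\paragraph{The error.}
Let $X=T-Y_c^\top Y_r$. By~\eqref{eq:T}, $cr+S'-S\doteq B^\top XB$. By~\eqref{eq:nu} and Lemmas~\ref{lem:walks} and~\ref{lem:markov}, both $\|T-T^*\|$ and $\|X\|$ are $O(\xi h^2)$, and so are at most $\delta$. Also $\wt(X)\le\|T\|+\|Y_c\|\|Y_r\|=O(1)$.

\paragraph{The circuits.}
Let $B_F$ consist of the columns of $B$ indexed by $F$, and put $H=D_F^{-1/2}B_F^\top$. Then $\wt(H)\le2$. Take the rows $F$ of $S\doteq cr+S'-B^\top XB$, in which $S'$ vanishes, and multiply by $D_F^{-1/2}$. The error stays negligible because $U\preceq2D_V$. By~\eqref{eq:Ipm}, and by the same argument for columns,
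\[
I_+^\top B\doteq-HY_c^\top r-HXB,\qquad I_-^\top B\doteq-HY_r^\top c^\top+HX^\top B .
\]
Let $\Pi_\pm=I-I_\pm I_\pm^\top$. The projection $\Pi_+$ subtracts the mean increment at each vertex of $F$. Substituting into $B'\doteq Y\Pi_\pm B+YI_\pm(I_\pm^\top B)$ gives the required identities, with
\begin{align*}
\Gamma&=Y\Pi_+-YI_+HX, & \Theta&=-YI_+HY_c^\top,\\
\Gamma'&=Y\Pi_-+YI_-HX^\top, & \Theta'&=-YI_-HY_r^\top .
\end{align*}
These circuits have weight $O(1)$. By~\eqref{eq:Ipm}, $T^*\Pi_+=0$ and $\Pi_-T^*=0$. So for either projection $\Pi$ we have $\Pi T^*\Pi=0$, and~\eqref{eq:Y} gives
\[
\|Y\Pi\|^2\le\|\Pi(I+T+T^\top)\Pi\|\le1+2\|T-T^*\|\le1+2\delta .
\]
Hence $\|\Gamma\|,\|\Gamma'\|\le1+O(\delta)\le1+1/\log n$.

\paragraph{Running time.}
We draw $(h+1)sm$ excursions, each of length at most $h$. So everything except the product $Y_c^\top Y_r$ takes time $\Ot(sm)$. By Lemma~\ref{lem:block} and a Chernoff bound, each $v\in F$ lies on $O(sm/N)$ excursions of $\wtl\mu$. Each row of $Y_r$ or $Y_c$ then has $O(hsm/N)$ entries, and the product takes time $\Ot(N(sm/N)^2)$. Since $s=\Ot(\delta^{-2})$, this is within the stated bound.

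\paragraph{Sparser blocks.}
We use a theorem of Lee and Sun~\cite[Theorem~1.1]{LS17}: given an undirected weighted graph with $N'$ vertices, $m'$ edges, and Laplacian $\mathcal L$, one can find in time $\Ot(m'\eta^{-O(1)})$ a reweighted subgraph with $O(N'\eta^{-2})$ edges whose Laplacian lies between $(1-\eta)\mathcal L$ and $(1+\eta)\mathcal L$. The success probability can be made high by testing the output with the power method and repeating.

Form a bipartite graph on disjoint copies of $F$ and $V$, with an edge $\{v,u\}$ of weight $\wtl\mu(\omega)$ for each term $d_v^{-1/2}\wtl\mu(\omega)(\chi_v-\chi_u)^\top$ of $r$. Let $\mathcal L$ be its Laplacian. For $x\in\R^F$ and $y\in\R^V$, put $z=(D_F^{-1/2}x,0)$ and $z'=(y_F,y)$. By Lemma~\ref{lem:walks} for the patterns $I$ and $R^\top R$,
\[
z^\top\mathcal Lz'=x^\top ry,\qquad
z^\top\mathcal Lz\le2\|x\|^2,\qquad
z'^\top\mathcal Lz'=(By)^\top\cK_{R^\top R}(\wtl\mu)\,By=O(\|y\|_U^2).
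\]
Sparsify this graph, and define $\wtl r$ from the new weights. It is a triangular block with $O(N\eta^{-2})$ entries, and
$|x^\top(\wtl r-r)y|\le\eta\|z\|_{\mathcal L}\|z'\|_{\mathcal L}=O(\eta)\|x\|\|y\|_U$.
Rescale $\eta$ by a constant, and treat $c^\top$ in the same way. \qed

\section{Bounding Schur Complements}\label{sec:schur}

The first proof uses harmonic extensions, as does the related stability bound in~\cite[Section~4.3]{CKKPPRS18}.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
We have $U_{\wtl S}\succeq(1-\delta)U_S$. So every proper principal submatrix of $\wtl S$ has a positive definite symmetric part, and is invertible. Put $M=\Sc(S,C)$ and $\wtl M=\Sc(\wtl S,C)$. Both have zero row and column sums.

Given $p,q\in\R^C$, extend $p$ to a vector $x$ such that $S^\top x$ vanishes outside $C$. Extend $q$ to a vector $y$ such that $\wtl Sy$ vanishes outside $C$. Then $x^\top Sy=p^\top Mq$ and $x^\top\wtl Sy=p^\top\wtl Mq$. Also $\|x\|_{U_S}=\|p\|_{U_M}$ and $\|y\|_{U_{\wtl S}}=\|q\|_{U_{\wtl M}}$. With $\delta'=\delta/\sqrt{1-\delta}$, it follows that
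\[
|p^\top(\wtl M-M)q|\le\delta\|x\|_{U_S}\|y\|_{U_S}\le\delta'\|p\|_{U_M}\|q\|_{U_{\wtl M}} .
\]
Taking $p=q$ gives $\|q\|_{U_{\wtl M}}\le(1+\delta')\|q\|_{U_M}$. Finally, $\delta'(1+\delta')\le2\delta$.
\end{proof}

The second proof uses random terminals to shorten walks, an idea from~\cite{DGGP19}. We count distinct vertices rather than steps, so that the weights play no role.

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $f(\omega)$ be the number of distinct vertices of $\omega$. Erasing loops and applying Cauchy--Schwarz gives $(x_{v_0}-x_{v_l})^2\le f(\omega)\sum_i(b_{e_i}^\top x)^2$. By~\eqref{eq:extend},
\[
2x^\top U_{\Sc(S,C)}x=\sum_\omega\mu(\omega)(x_{v_0}-x_{v_l})^2\le\sum_ew_e\,\E_e[f(\omega)]\,(b_e^\top x)^2 .
\]
So it suffices to show $\E_e[f]=O(p)$ for all $e$, where $p=\lceil c(N/s)\ln n\rceil$ and $c$ is a large constant. We may assume $p\le N$.

Fix a starting vertex and a direction, and run a walk forever, independently of $T$. Its first $p$ distinct vertices avoid $T$ with probability at most $(1-s/N)^p\le n^{-c}$. By Markov's inequality and a union bound, with high probability over $T$, the conditional probability of this event is at most $1/n$ for all $2N$ choices of start and direction. For such $T$ and any $C\supseteq T$, each half of an extension has at most $p+1$ distinct vertices in expectation.
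\end{proof}

\section{Sparsification with Frames}\label{sec:sparsify}

In this section we prove Lemma~\ref{lem:sparsify}. We sample inside expanders and then repair the degrees, following~\cite{CKPPRSV17}. We handle arbitrary weights by contracting much heavier edges, following~\cite{ST11}. The additional work is to construct the frame and the circuits. Write $U=U_S$.

\subsection{Decomposition into Expanders}

Let $\mathcal T$ be a maximum-weight spanning tree of $G$, ignoring directions. Put a non-tree edge $e$ in \emph{bucket} $i$ if $2^i\le w_e<2^{i+1}$. Let $\pi_i$ map each vertex to a representative of its component in the forest of tree edges of weight at least $2^{i+h}$.

Replace each edge $e=(u,v)$ of bucket $i$ by $(\pi_iu,\pi_iv)$. To keep the graph Eulerian, send $w_e$ units along the tree paths from $u$ to $\pi_iu$ and from $\pi_iv$ to $v$. That is, add $w_e$ to the edges that point along these paths, and subtract it from the edges that point against them. Union-find and subtree sums do this for all edges in time $\Ot(m)$.

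We claim that $S$ and $B$ change negligibly, where a loop gives a zero row of $B$. Each tree weight changes by a negligible fraction. If $\|x\|_U\le1$, then $\sqrt{w_e}\,x$ varies negligibly along each of the two paths, and varies by $O(1)$ between them. This proves the claim for $B$.

Moving $e$ changes $S$ by $\sum_f\phi_f\chi_{\mathrm{tail}(f)}b_f^\top$, where $\phi$ is a signed circulation with $|\phi_f|=O(w_e)$. Since $\sum_f\phi_fb_f=0$, the bilinear form of this change is
\[
\sum_f\phi_f\,(x_{\mathrm{tail}(f)}-x_u)\,(b_f^\top y).
\]
Let $\|x\|_U,\|y\|_U\le1$. In every term, both factors in parentheses are $O(w_e^{-1/2})$. For the old and new copies of $e$, the first is a negligible multiple of $w_e^{-1/2}$. For tree edges, the second is. This proves the claim for $S$. We may therefore work with the modified graph from now on.

Consider an edge of bucket $i$ that did not become a loop. Its original endpoints are joined by a tree path with all weights at least $2^i$. So each of its two components is incident to a tree edge with original weight in $[2^i,2^{i+h})$. Each tree edge is in this range for $h$ values of $i$. Hence the numbers of vertices touched by the buckets sum to at most $2hN$.

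By Saranurak and Wang~\cite[Theorems~1.2 and~4.1]{SW19}, the vertices of an undirected multigraph can be partitioned in nearly-linear time, with high probability, so that at most half of the edges are cut and each part induces a subgraph of conductance $1/\log^{O(1)}n$. Apply this to each bucket, ignoring weights and directions, and repeat on the cut edges. This splits the non-tree edges into \emph{pieces} $H$ with $\sum_H|V(H)|=\Ot(N)$.

For a piece $H$, let $d_H^+$ and $d_H^-$ be its weighted out-degrees and in-degrees. In this section, $D_H$ is the diagonal matrix of $d_H=d_H^++d_H^-$, and $B_H$ is the incidence matrix of $H$. Weights in a piece differ by at most a factor $2$. So by Cheeger's inequality,
\[
\cN_H=D_H^{-1/2}B_H^\top B_HD_H^{-1/2}
\]
has kernel spanned by $D_H^{1/2}\one$ and all other eigenvalues in $[\varphi,2]$, for some $\varphi=1/\log^{O(1)}n$. Also $\wt(B_HD_H^{-1/2})\le\sqrt2$.

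\subsection{The Frame}

On each piece we use a weighted Haar basis. Take a balanced binary tree with leaf set $V(H)$. For each internal node, whose children have leaf sets $V'$ and $V''$, take the unit vector in the direction
\[
D_H^{1/2}\Big(\frac{\one_{V'}}{d_H(V')}-\frac{\one_{V''}}{d_H(V'')}\Big).
\]
These vectors form an orthonormal basis of the complement of $D_H^{1/2}\one$. Let them be the rows of $Q_H$. Rows at the same depth have disjoint supports. So $Q_H$ has $O(\log n)$ entries per column, and $\wt(Q_H)=O(\sqrt{\log n})$.

Let $\Phi$ be the stack of the matrices $\Phi_H=Q_HD_H^{1/2}$ and the tree rows of $B$. It has $\Ot(N)$ entries, and $\Phi\one=0$. Since $Q_H^\top Q_H\preceq\varphi^{-1}\cN_H$, we have $\Phi^\top\Phi\preceq\varphi^{-1}B^\top B$. This proves part~1 of the lemma.

Let $Z$ be block diagonal, with the identity on the tree rows and the blocks
\[
Z_H=\frac12\,Q_H\sum_{j=0}^{p-1}\Big(I-\frac{\cN_H}2\Big)^jD_H^{-1/2}B_H^\top,\qquad p=\lceil h/\varphi\rceil .
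\]
Then $\Phi_H-Z_HB_H=Q_H(I-\cN_H/2)^pQ_H^\top\Phi_H$, and the factor before $\Phi_H$ has norm at most $e^{-h/2}$. So $\Phi\doteq ZB$. The matrix $I-\cN_H/2$ is entrywise nonnegative with norm $1$. Hence $Z$ is a circuit of size $\Ot(m)$ with weight and depth $\Ot(1)$.

\subsection{Sampling}

Keep all tree edges, and set $p_e=1$ for them. For an edge $e=(u,v)$ of a piece $H$, set
\[
p_e=\min\Big\{1,\ c\log^3n\,\Big(\frac{w_e}{\delta^2d_H^+(u)}+\frac{w_e}{\delta^2d_H^-(v)}+\sum_{M\in\cM}(\overline M\one)_e^2\Big)\Big\},
\]
where $c$ is a large constant. Keep $e$ independently with probability $p_e$, with weight $(1-\delta)w_e/p_e$. Since $\|\overline M\one\|^2\le q\tau^2$, we keep $\Ot(N\delta^{-2}+q\tau^2)$ edges with high probability. Note also that $p_e\ge1/(2m)$.

By Chernoff bounds, every in-degree and out-degree in the sample of $H$ is between $1-2\delta$ and $1$ times its value in $H$. Match the missing out-degree greedily to the missing in-degree. This restores all degrees of $H$ with at most $2|V(H)|$ \emph{repair edges}, counting loops for the moment. Let $\wtl H$ be the resulting piece, and let $\wtl G$ consist of $\mathcal T$ and all the $\wtl H$. It is Eulerian and has the stated number of edges.

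\paragraph{The error.}
Let $\Delta_H$ be the Laplacian of $\wtl H$ minus that of $H$. It is a difference of adjacency matrices and has zero row and column sums. In $D_H^{-1/2}\Delta_HD_H^{-1/2}$, an edge with $p_e<1$ contributes a random entry of size at most $w_e/(p_e\sqrt{d_H(u)d_H(v)})\le\delta^2/(c\log^3n)$. The two variance matrices are diagonal, and their entries obey the same bound. So by matrix Bernstein, sampling contributes at most $\delta$ to the norm. The factor $1-\delta$ contributes at most $\delta$, and the repair edges at most $2\delta$. Thus
\[
X_H=Q_HD_H^{-1/2}\Delta_HD_H^{-1/2}Q_H^\top
\]
has norm at most $4\delta$ and $O(\nnz(\Delta_H)\log^2n)$ entries. The zero row and column sums give $\Delta_H=\Phi_H^\top X_H\Phi_H$. The block diagonal matrix $X$ with these blocks, and zero on the tree rows, proves part~2.

\paragraph{The circuits.}
We have $B_{\wtl H}=\Psi_H\Phi_H$ for $\Psi_H=B_{\wtl H}D_H^{-1/2}Q_H^\top$. This matrix has $O(\log n)$ entries per row and weight $O(\sqrt{\log n})$. Let $\Psi$ be block diagonal, with these blocks and the identity on the tree rows. This completes part~3.

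Let $\Psi_1$ consist of the rows of $\Psi$ for the repair edges. Their degrees are at most $2\delta d_H$, so $\wt(\Psi_1)=O(\sqrt{\delta\log n})$. Let $\Sigma_0$ select the rows of the kept edges and rescale them to their new weights. Let $\Sigma$ be the stack of $\Sigma_0$ and $\Psi_1Z$. Then $\wtl B\doteq\Sigma B$ and $\|\Sigma\|=n^{O(1)}$. Since $\delta\le1/\kappa$, for a large enough $\kappa$,
\[
\wt(\Psi_1Z)=\Ot(\sqrt\delta)\le\frac1{2\log n}.
\]

Let $W$ be $M$ or $\overline M$ for some $M\in\cM$, and let $W_e$ denote its rows. Then
\[
(\Sigma_0W)^\top\Sigma_0W\preceq\sum_{e\text{ kept}}\frac{W_e^\top W_e}{p_e}.
\]
The right side has expectation at most $W^\top W$. Since $\|W_e\|\le(\overline M\one)_e$, its random terms have norm at most $R=1/(c\log^3n)$, and its variance is at most $R\|W\|^2$. Matrix Bernstein gives $\|\Sigma_0W\|\le(1+\frac1{2\log n})\max\{1,\|W\|\}$. Adding the contribution of $\Psi_1Z$ proves part~4.

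The vectors $\overline M\one$ take one pass over each circuit, and all other steps take time $\Ot(m)$. This completes the proof of Lemma~\ref{lem:sparsify}. \qed

\section{Factorizations of Optimal Size}\label{sec:size}

For Theorem~\ref{thm:size} we run the chain only until Theorem~\ref{thm:main} becomes affordable. As in the undirected construction of~\cite{LPS15}, the accuracy of the stored blocks improves polynomially with the level while their dimension falls geometrically. The auxiliary norm is of the kind introduced in~\cite{CKKPPRS18}. The next lemma is a form of an inequality from Section~6 of that paper, and we include a short proof.

\begin{lemma}\label{lem:F}
Let $L$ be a connected Eulerian Laplacian, let $V=V_0\supseteq V_1\supseteq\dots\supseteq V_p\neq\emptyset$, and put $U_k=U_{\Sc(L,V_k)}$. Let $\cF=\sum_k\theta_kU_k$, where $\theta_k>0$ and $\sum_k\theta_k\le1$. Then all singular values of $\cF^{\dagger/2}L\cF^{\dagger/2}$ on $\one^\perp$ are at least $1$.
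\end{lemma}

\begin{proof}
Let $i\le j$, $b=U_j^{1/2}z$, and $x=L^\dagger b$. Since $b$ is supported on $V_j$ and sums to zero, $\Sc(L,V_i)x=\Sc(L,V_j)x=b$. Hence
\[
\|x\|_{U_i}^2=\|x\|_{U_j}^2=x^\top b\le\|x\|_{U_j}\|z\| .
\]
So $\|U_i^{1/2}L^\dagger U_j^{1/2}\|\le1$. Applying this to $L^\top$ covers $i>j$. Let $W$ be the stack of the matrices $\sqrt{\theta_k}\,U_k^{1/2}$, so that $W^\top W=\cF$. Block $(i,j)$ of $WL^\dagger W^\top$ has norm at most $\sqrt{\theta_i\theta_j}$. Therefore $\|\cF^{1/2}L^\dagger\cF^{1/2}\|=\|WL^\dagger W^\top\|\le\sum_k\theta_k\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
If $\eps\le n^{-1/2}$, use exact elimination and $\cF=U_L$. Otherwise let
\[
\theta_k=\frac1{2(k+1)^2},\qquad p=\min\{K,\lceil c\log(\eps^{-1}\log n)\rceil\},
\]
for a large constant $c$. Run $p$ levels of the chain from $S_0=L$, with $\delta_k=\eps/\kappa^8$, empty families $\cM_k$, and only the random vertices protected. Define $U_k$ and $\cF$ as in Lemma~\ref{lem:F}. By Lemma~\ref{lem:chain},
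\[
U_{S_k}\preceq2U_k,\qquad U_{\wtl S_k}\preceq4U_k,\qquad
\tfrac12U_L\preceq\cF\preceq O(\rho^{-p}\log n)\,U_L\preceq\poly\cdot U_L .
\]

For $k<p$, compute the blocks $\wtl c_k,\wtl r_k$ of Lemma~\ref{lem:elim} with $\eta_k=\eps\theta_k/(24\lambda)$. Their total number of entries is
\[
\sum_kO\big(\rho^kn(k+1)^4\eps^{-2}\big)=O(n\eps^{-2}).
\]
Put $\wtl E_k=\wtl c_k\wtl r_k+S_{k+1}-S_k$. Since $\theta_k\ge\kappa^{-2}$,
\[
\tn{\wtl E_k}{U_k}\le6\kappa^4\delta_k+4(2\lambda\eta_k+\eta_k^2)\le\eps\theta_k .
\]

If $p=K$, factor $S_p$ exactly. Otherwise $n_p\ge n^{1/3}/3$, and we apply Theorem~\ref{thm:main} to $S_p$ with accuracy $\eps\theta_p/2$. This uses $\rho^pn\cdot\poly\le n$ entries when $c$ is large enough. In both cases we obtain factors $\wtl c_p,\wtl r_p$ with $O(n)$ entries whose error $\wtl E_p=\wtl c_p\wtl r_p-S_p$ has $\tn{\wtl E_p}{U_p}\le\eps\theta_p$.

Let $\low$ have the columns $\wtl c_0,\dots,\wtl c_p$, and let $\upp$ have the rows $\wtl r_0,\dots,\wtl r_p$. Then $\wtl L-L=\sum_k\wtl E_k$. By Cauchy--Schwarz,
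\[
|x^\top(\wtl L-L)y|\le\eps\sum_k\theta_k\|x\|_{U_k}\|y\|_{U_k}\le\eps\|x\|_\cF\|y\|_\cF .
\]
This is the first inequality in~\eqref{eq:F}. With Lemma~\ref{lem:F}, it shows that the singular values of $\cF^{\dagger/2}\wtl L\cF^{\dagger/2}$ on $\one^\perp$ are at least $1-\eps\ge1/2$, which is the second. The first sparsification takes time $\Ot(m)$, and every later step takes time $n\cdot\poly$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By~\eqref{eq:F}, the singular values of the PSD matrix $\cF^{\dagger/2}L\cF^{\dagger/2}$ on $\one^\perp$ are at least $1/2-\eps\ge1/4$. So $\cF\preceq4L$, and $\wtl L$ is a $4\eps$-approximation of $L$.

Let $C$ consist of the last $N\ge n/2$ vertices, and let $v$ be the first of them. We have $\Sc(L,C)=I-\frac1N\one\one^\top$. By Lemma~\ref{lem:stable}, $\Sc(\wtl L,C)=\low_{CC}\upp_{CC}$ is within $8\eps$ of this matrix in operator norm. Let $z^\top$ be its row $v$, which is a multiple of row $v$ of $\upp$. Then $\|z-\chi_v\|\le8\eps+N^{-1/2}$, while the entries of $z-\chi_v$ sum to $-1$. By Cauchy--Schwarz, $z-\chi_v$ has at least $(8\eps+N^{-1/2})^{-2}$ nonzero entries. Since $z_v\neq0$, so does $z$. Summing over these $v$ gives the bound.
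\end{proof}

\begin{thebibliography}{99}

\bibitem{CKKPPRS18}
M.~B. Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B. Rao, and A.~Sidford.
Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations.
In \emph{FOCS}, 2018. arXiv:1811.10722.

\bibitem{CKPPRSV17}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~B. Rao, A.~Sidford, and A.~Vladu.
Almost-linear-time algorithms for Markov chains and new spectral primitives for directed graphs.
In \emph{STOC}, 2017. arXiv:1611.00755.

\bibitem{CKPPSV16}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~Sidford, and A.~Vladu.
Faster algorithms for computing the stationary distribution, simulating random walks, and more.
In \emph{FOCS}, 2016. arXiv:1608.03270.

\bibitem{DGGP19}
D.~Durfee, Y.~Gao, G.~Goranci, and R.~Peng.
Fully dynamic spectral vertex sparsifiers and applications.
In \emph{STOC}, 2019. arXiv:1906.10530.

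\bibitem{FGLPSY21}
S.~Forster, G.~Goranci, Y.~P. Liu, R.~Peng, X.~Sun, and M.~Ye.
Minor sparsifiers and the distributed Laplacian paradigm.
In \emph{FOCS}, 2021. arXiv:2012.15675.

\bibitem{JSSTZ25}
A.~Jambulapati, S.~Sachdeva, A.~Sidford, K.~Tian, and Y.~Zhao.
Eulerian graph sparsification by effective resistance decomposition.
In \emph{SODA}, 2025. arXiv:2408.10172.

\bibitem{KLPSS16}
R.~Kyng, Y.~T. Lee, R.~Peng, S.~Sachdeva, and D.~A. Spielman.
Sparsified Cholesky and multigrid solvers for connection Laplacians.
In \emph{STOC}, 2016.

\bibitem{KS16}
R.~Kyng and S.~Sachdeva.
Approximate Gaussian elimination for Laplacians: fast, sparse, and simple.
In \emph{FOCS}, 2016.

\bibitem{LPS15}
Y.~T. Lee, R.~Peng, and D.~A. Spielman.
Sparsified Cholesky solvers for SDD linear systems.
arXiv:1506.08204, 2015.

\bibitem{LS17}
Y.~T. Lee and H.~Sun.
An SDP-based algorithm for linear-sized spectral sparsification.
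In \emph{STOC}, 2017. arXiv:1702.08415.

\bibitem{PSZZ26}
R.~Peng, S.~Sachdeva, P.~Zhang, and Y.~Zhao.
Nested effective resistance partitions and Eulerian sparsification.
arXiv:2612.03239, 2026.

\bibitem{PS22}
R.~Peng and Z.~Song.
Sparsified block elimination for directed Laplacians.
In \emph{STOC}, 2022. arXiv:2111.10257.

\bibitem{SZ23}
S.~Sachdeva and Y.~Zhao.
A simple and efficient parallel Laplacian solver.
In \emph{SPAA}, 2023. arXiv:2304.14345.

\bibitem{SW19}
T.~Saranurak and D.~Wang.
Expander decomposition and pruning: faster, stronger, and simpler.
In \emph{SODA}, 2019. arXiv:1812.08958.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\bibitem{ST04}
D.~A. Spielman and S.-H. Teng.
Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems.
In \emph{STOC}, 2004.

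\bibitem{ST11}
D.~A. Spielman and S.-H. Teng.
Spectral sparsification of graphs.
\emph{SIAM J. Comput.}, 40(4):981--1025, 2011.

\bibitem{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12(4):389--434, 2012.

\end{thebibliography}

\appendix

\section{Finding a Block to Eliminate}\label{app:block}

We choose a diagonally dominant block at random, as in~\cite{LPS15,CKKPPRS18}. We then discard the vertices that too many walks would visit, as in~\cite{FGLPSY21}.

\begin{lemma}\label{lem:block}
In the setting of Lemma~\ref{lem:elim}, one can find in time $\Ot(m)$, with high probability, a set $F\subseteq V\setminus P$ of size $\lceil N/400\rceil$ with the following properties. Each $v\in F$ has at most half of its in-degree and at most half of its out-degree on edges inside $F$. If every edge is extended once, the expected number of visits to each $v\in F$ is $O(m/N)$.
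\end{lemma}

\begin{proof}
Mark each vertex independently with probability $1/100$. Let $F'$ consist of the marked vertices outside $P$ that have at most half of their in-degree and at most half of their out-degree on edges shared with marked vertices. By Markov's inequality, $\E|F'|\ge\frac34N\cdot\frac1{100}\cdot\frac{96}{100}$. So $|F'|\ge N/200$ with constant probability, and $O(\log n)$ trials suffice.

Let $y_v$ be the expected number of visits to $v\in F'$ when every edge is extended once with respect to $F'$. Each half of an extension makes at most two visits to $F'$ in expectation, so $\sum_vy_v\le4m$. Truncating the walks after $O(\log n)$ steps gives estimates in $[y_v-1,y_v]$, which take $O(\log n)$ matrix-vector products. Let $F$ consist of the $\lceil N/400\rceil$ vertices of $F'$ with the smallest estimates. Each has $y_v\le1600m/N+1$. Passing from $F'$ to $F$ only shortens the extensions.
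\end{proof}

\section{Sampling from a Circuit}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Let $x=\overline M\one$ and $y=\overline M^\top\one$, and put
\[
z=\sum_{i,j}\overline M_{ij}(x_i+y_j+\tau)=\|x\|^2+\|y\|^2+\tau\one^\top x\le2\tau^2(p+q).
\]
We may assume $z>0$. For a path $\pi$ from input $j$ to output $i$, let $M_\pi$ be the product of its labels. Draw $s$ independent paths, choosing $\pi$ with probability $|M_\pi|(x_i+y_j+\tau)/z$. For each path drawn, add
\[
\frac{\operatorname{sign}(M_\pi)\,z}{s\,(x_i+y_j+\tau)}\,\chi_i\chi_j^\top
\]
to $\wtl M$. Then $\E\wtl M=M$, and each term has norm at most $z/(s\tau)$. The row variance matrix is diagonal, with entries
\[
\frac zs\sum_j\frac{\overline M_{ij}}{x_i+y_j+\tau}\le\frac zs ,
\]
and the same bound holds for columns. Since $\sigma\le\tau$, matrix Bernstein gives $\|\wtl M-M\|\le\sigma$ with high probability for some $s=O((p+q)\tau^2\sigma^{-2}\log n)$.

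The distribution of $\pi$ is a mixture of three distributions. In each, the probability is $|M_\pi|$ times a function of the input times a function of the output. One pass over the circuit computes the total mass of the partial paths ending at each node. A path can then be drawn one arc at a time from its output, in time $\Ot(1)$, because the depth is $\Ot(1)$.
\end{proof}

\end{document}
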